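# Online Class Matching: The Optimal Deterministic Envy Guarantee Is 1 − 1/e

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online class matching, items arrive one at a time and are matched to agents who are partitioned into classes. No item may be wasted, and no class should envy the bundle of another. For divisible items, the deterministic Equal-Filling algorithm of Hosseini, Huang, Igarashi and Shah is $(1-1/e)$-class envy-free, while the best known upper bound is about $0.677$. We close this gap: no deterministic non-wasteful algorithm beats $1-1/e$, even with two classes. The bound extends to randomized algorithms when envy is measured against expected bundles. We also show that it fails under the usual definition for randomized algorithms. For two classes, an algorithm that uses a single random bit is $0.635$-class envy-free. Thus randomization helps in this problem even though the items are divisible.

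## 1 Introduction

In online bipartite matching, a set of agents is known in advance and items arrive one at a time. Each item reveals which agents like it and must be allocated at once, and each agent can use one unit in total. When the goal is a large matching, the optimal competitive ratio is $1-1/e$. It is attained by Ranking for indivisible items [10], and by water-filling for divisible items [9].

In applications such as distributing donated food or advertising jobs, the agents belong to *classes*, for example regions or demographic groups, and these should be treated fairly. Hosseini, Huang, Igarashi and Shah [8] introduced *online class matching* to study this requirement. The value of a class is the total amount matched to its agents. A matching is *$\alpha$-class envy-free* ($\alpha$-CEF) if every class gets at least $\alpha$ times the value it could extract from the bundle of any other class. The empty matching causes no envy, so the algorithm must also be *non-wasteful*: it may not discard any part of an item that some agent could still use.

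For divisible items, Hosseini et al. showed that a deterministic algorithm, Equal-Filling, is non-wasteful and $(1-1/e)$-CEF. They proved an upper bound of $3/4$ and left the optimal ratio open. Hajiaghayi, Jahan, Sharifi, Shin and Springer [7] lowered the upper bound to about $0.677$.

The classical hardness of online matching does not close this gap. An algorithm that sees one class facing a hard instance can give that class more than its share, since the other classes need only approximate fairness. It is therefore plausible that adaptive shares could improve on Equal-Filling.

**Our Results.** We show that they cannot. For every number $k\ge2$ of classes, the best CEF ratio of a deterministic non-wasteful algorithm is exactly $1-1/e$ (Theorem 3.1). The upper bound also holds for randomized algorithms, with divisible or indivisible items, if each class compares itself with the *expected* bundle of another class (Theorem 3.3).

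Our construction runs two hard instances on the same items and lets each drive the other. Whenever one class collects another unit, an agent of the *other* class stops liking new items. Favoring either class therefore costs the other class agents. The algorithm's choices trace a monotone path in the plane, and a potential function shows that no path serves the poorer class better than the diagonal does.

For randomized algorithms, the usual definition [7] compares the expected value of a class with the expected value it could extract from the *realized* bundle of another class. Under this definition we break the barrier for two classes, with a $0.635$-CEF algorithm for divisible items (Theorem 4.3). This contrasts with maximizing the size of a fractional matching, where a randomized algorithm can be replaced by its expectation. We do not determine the optimal ratio under this definition, nor whether it exceeds $1-1/e$ for three or more classes.

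### 1.1 Other Related Work

**Class fairness.** Envy between classes in offline matchings was studied by Benabbou, Chakraborty, Elkind and Zick [2]. For indivisible items arriving online, Hosseini et al. [8] gave a deterministic $1/2$-approximation to class envy-freeness up to one item. Hajiaghayi et al. [7] gave a randomized non-wasteful $1/2$-CEF algorithm. Borst and Springer [4] study the tradeoff between class envy-freeness and the size of the matching. Online envy between individual agents with additive values is studied in [1, 3].

**Online matching.** Our tools for a single class are classical. The adversary that repeatedly removes a least loaded agent is the standard one for fractional matching and $b$-matching [9], and it is the deterministic counterpart of the triangular instance of [10]. The vertex covers in Section 2.2 are level sets of the dual solutions used to analyze water-filling and Ranking [5, 6]. The new ingredients are the coupling of two such adversaries, the potential that analyzes it, and the joint use of covers for two different shares in Section 4.

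## 2 Preliminaries and Techniques

### 2.1 Model

The agents are partitioned into classes $N_1,\dots,N_k$, which are known in advance. A finite sequence of items arrives, and its length is not known. When item $o$ arrives, the algorithm learns which agents like it. It then irrevocably gives an amount $X_{o,a}\ge0$ to each such agent $a$, subject to
$$\sum_a X_{o,a}\le1\quad\text{for each item }o,\qquad \sum_o X_{o,a}\le 1\quad\text{for each agent }a.$$

The *load* of an agent is the amount it has received so far. Its *remaining capacity* is one minus its load, and it is *saturated* if its load is one. An algorithm is *non-wasteful* if, after each item, either the item is fully assigned or every agent who likes it is saturated. For a randomized algorithm this must hold for every outcome of its random choices.

The *bundle* of class $i$ is the vector $Y_i$ given by $Y_i(o)=\sum_{a\in N_i}X_{o,a}$, and its *value* is $V_i=\sum_oY_i(o)$. For any bundle $Y$, let $V_i^*(Y)$ be the maximum size of a fractional matching of items to agents of $N_i$ who like them, using at most $Y(o)$ of each item $o$ and at most one unit of each agent.

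**Definition 2.1.** An algorithm is *$\alpha$-CEF* if, for every instance and all classes $i\ne j$,
$$\mathbb E[V_i]\ \ge\ \alpha\,\mathbb E[V_i^*(Y_j)].$$
It is *$\alpha$-CEF on expected bundles* if, for every instance and all $i\neq j$,
$$\mathbb E[V_i]\ \ge\ \alpha\,V_i^*(\mathbb E[Y_j]).$$

The instance is fixed before the algorithm makes its random choices. The second requirement implies the first because $V_i^*$ is concave. For deterministic algorithms they coincide.

### 2.2 Water-Filling and Threshold Covers

Fix a class $i$. Suppose each item $o$ comes with an amount $q_o\ge0$, where $q_o=0$ if no agent of $N_i$ likes $o$. *Water-filling* pours $q_o$ continuously into the least loaded agents of $N_i$ who like $o$. In this subsection there is no cap on the loads.

Let $x_{o,a}$ be the amount of $o$ poured into $a$, and let $\lambda_a$ be the final load of $a$. The *level* $\ell_o$ of an item is the smallest load, just after $o$ is poured, of an agent of $N_i$ who likes $o$. We set $\ell_o=\infty$ if there is no such agent. For $z\ge0$, define
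$$M(z)=\{o:\ell_o\le z\},\qquad A(z)=|\{a\in N_i:\lambda_a>z\}|,$$
$$S(z)=\sum_{a\in N_i}\min(\lambda_a,z)=\int_0^zA(s)\,ds .$$

**Lemma 2.2.** *For every $z\ge0$ the following hold.*

1. *For every $a\in N_i$, we have $\sum_{o\in M(z)}x_{o,a}\le\min(\lambda_a,z)$. Hence $\sum_{o\in M(z)}q_o\le S(z)$.*
2. *If $o\in M(z)$ and $x_{o,a}>0$, then every earlier item that $a$ likes is in $M(z)$.*
3. *For every bundle $Y$, we have $V_i^*(Y)\le A(z)+\sum_{o\in M(z)}Y(o)$.*

*Proof.* If $x_{o,a}>0$, then the load of $a$ just after $o$ equals $\ell_o$. Applying this to the last item of $M(z)$ poured into $a$ gives the first claim.

In the second claim, the load of $a$ is at most $z$ after $o$, and hence after every earlier item. So every earlier item that $a$ likes has level at most $z$.

For the third claim, if $a$ likes an item $o\notin M(z)$, then $\lambda_a\ge\ell_o>z$. Thus the items outside $M(z)$ can be matched only to the $A(z)$ agents whose final load exceeds $z$. The items in $M(z)$ contribute at most their total amount. ∎

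We turn such bounds into lower bounds on $S$ with the following lemma.

**Lemma 2.3.** *Let $\beta>0$, and suppose that $A(z)+\beta S(z)\ge c$ for all $z\in[z_0,z_1)$. Then*
$$S(z_1)\ \ge\ e^{-\beta(z_1-z_0)}S(z_0)+\frac c\beta\left(1-e^{-\beta(z_1-z_0)}\right).$$

*Proof.* The function $e^{\beta z}S(z)$ is continuous, and its derivative is at least $ce^{\beta z}$ at all but finitely many points of the interval. Integrate from $z_0$ to $z_1$. ∎

## 3 Deterministic Online Class Matching

In this section we prove our main result.

**Theorem 3.1.** *For every $k\ge2$, a deterministic non-wasteful $\alpha$-CEF algorithm for $k$ classes and divisible items exists if and only if $\alpha\le1-1/e$.*

Section 3.1 recalls the algorithm, and Section 3.2 proves the matching upper bound.

### 3.1 Equal-Filling

When item $o$ arrives, let $C_i$ be the total remaining capacity of the agents of class $i$ who like it. If $\sum_iC_i\le1$, class $i$ receives $C_i$. Otherwise it receives $\min(h,C_i)$, where $h$ is chosen so that these amounts sum to one. Each class distributes its amount by water-filling. No load exceeds one, because the amount is at most $C_i$.

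The following guarantee is due to Hosseini et al. We include a proof for completeness.

**Proposition 3.2** ([8]). *Equal-Filling is non-wasteful and $(1-1/e)$-CEF.*

*Proof.* Non-wastefulness is immediate. Fix $i\neq j$, and use the notation of Section 2.2 for class $i$ with $q_o=Y_i(o)$. If $\ell_o<1$, then class $i$ received less than $C_i$, so $Y_i(o)=h\ge Y_j(o)$. By Lemma 2.2, for every $z<1$,
$$V_i^*(Y_j)\le A(z)+\sum_{o\in M(z)}Y_i(o)\le A(z)+S(z).$$
Lemma 2.3 gives $V_i=S(1)\ge(1-1/e)V_i^*(Y_j)$. ∎

### 3.2 Hardness of Online Class Matching

**Theorem 3.3.** *Let $n\ge2$. For every non-wasteful algorithm, deterministic or randomized, there is an instance with two classes of $2n$ agents each in which, for some $i\ne j$,*
$$\mathbb E[V_i]\le\left(1-\frac1e\right)(n+2)+1\qquad\text{and}\qquad V_i^*(\mathbb E[Y_j])\ge n-1 .$$

An algorithm for indivisible items is a special case of one for divisible items, so the theorem covers both.

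Fix the algorithm. Each class has $n$ *core* agents and $n$ *reserve* agents. Initially all core agents are *active*. The instance has two phases. Every choice in its construction depends only on expectations over the algorithm's randomness, so the result is a single fixed instance.

**The first phase.** Each item is liked by exactly the active agents of both classes. Let $u_i(t)$ be the expected value of class $i$ after $t$ items. Only core agents receive anything in this phase, so $u_i(t)\le n$.

After item $t$, we do the following for both orderings $(i,j)$ of the classes. If $\lfloor u_j(t)\rfloor>\lfloor u_j(t-1)\rfloor$, we *retire* an active agent of class $i$ with the smallest expected load. A retired agent is no longer active and likes no further items. One item raises $u_j$ by at most one, so the number of active agents of class $i$ when item $t$ arrives is
$$n_i(t)=n-\lfloor u_j(t-1)\rfloor. \tag{1}$$

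The phase ends as soon as the total remaining capacity $C$ of all active agents satisfies $\mathbb E[C]\le1$. Let $T$ be the number of items in the phase.

To see that $T$ is finite, note that a non-wasteful algorithm assigns an amount $\min(1,C)\ge C/(2n)$ of the next item. Each item of the phase therefore raises $u_1+u_2$ by more than $1/(2n)$. Since $u_1+u_2\le2n$, we have $T\le4n^2$.

Extend $u_1$ and $u_2$ to $[0,T]$ by linear interpolation, and put
$$p_i(s)=1-\frac{u_i(s)}{n+2}.$$
These functions are nonincreasing, take values in $(0,1]$, and start at $1$. The next lemma expresses the capacity constraints in terms of the path $(p_1,p_2)$.

**Lemma 3.4.** *For both orderings $(i,j)$ of the classes,*
$$\int_0^T\frac{-p_i'(s)}{p_j(s)}\,ds\le1 .$$

*Proof.* Consider the average expected load of the active agents of class $i$, for as long as there are any. It starts at zero and never exceeds one. Item $t$ raises it by $(u_i(t)-u_i(t-1))/n_i(t)$. Retiring an agent with the smallest expected load cannot lower it. Hence
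$$\sum_{t\le T:\ n_i(t)>0}\frac{u_i(t)-u_i(t-1)}{n_i(t)}\le1. \tag{2}$$

For $s\in[t-1,t]$, equation (1) gives
$$n_i(t)\le n+1-u_j(t-1)\le n+2-u_j(s).$$
If $n_i(t)>0$, it follows that
$$\int_{t-1}^t\frac{-p_i'(s)}{p_j(s)}\,ds=\int_{t-1}^t\frac{u_i'(s)}{n+2-u_j(s)}\,ds\le\frac{u_i(t)-u_i(t-1)}{n_i(t)}.$$
If $n_i(t)=0$, class $i$ receives none of item $t$ and this integral is zero. Summing over $t$ and using (2) proves the lemma. ∎

On the diagonal $p_1=p_2$, each integral in Lemma 3.4 equals $\ln(1/p_1(T))$, so the path cannot go past $(1/e,1/e)$. We now show that leaving the diagonal does not help.

**Lemma 3.5.** *We have $\max(p_1(T),p_2(T))\ge1/e$.*

*Proof.* For $p,q>0$, define the symmetric potential
$$\Phi(p,q)=-2\ln\max(p,q)+1-\frac{\min(p,q)}{\max(p,q)} .$$
In the region $p\ge q$,
$$-\frac{\partial\Phi}{\partial p}=\frac2p-\frac q{p^2}=\frac1q-\frac{(p-q)^2}{p^2q},\qquad-\frac{\partial\Phi}{\partial q}=\frac1p .$$
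Both expressions equal $1/p$ on the diagonal. By symmetry, $\Phi$ is continuously differentiable, and it satisfies
$$-\frac{\partial\Phi}{\partial p}\le\frac1q\qquad\text{and}\qquad-\frac{\partial\Phi}{\partial q}\le\frac1p$$
everywhere.

The functions $p_1$ and $p_2$ are nonincreasing, and $\Phi(1,1)=0$. The chain rule and Lemma 3.4 therefore give
$$\Phi(p_1(T),p_2(T))\le\int_0^T\left(\frac{-p_1'(s)}{p_2(s)}+\frac{-p_2'(s)}{p_1(s)}\right)ds\le2 .$$
The lemma follows because $\Phi(p,q)\ge-2\ln\max(p,q)$. ∎

**The second phase.** By Lemma 3.5, there is a class $i$ with
$$u_i(T)\le\left(1-\frac1e\right)(n+2). \tag{3}$$
Let $j$ be the other class. At the end of the first phase, class $i$ has $r=n-\lfloor u_j(T)\rfloor$ active agents. We send $r$ more items. Each is liked by these $r$ agents and by the $n$ reserve agents of class $j$. The instance then ends.

*Proof of Theorem 3.3.* By the stopping rule of the first phase, class $i$ receives at most one unit in expectation during the second phase. With (3), this gives the bound on $\mathbb E[V_i]$.

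It remains to match $n-1$ units of the bundle $\mathbb E[Y_j]$ to agents of class $i$. Lay out the first-phase part of this bundle on the interval $(0,u_j(T)]$, with item $t$ occupying $(u_j(t-1),u_j(t)]$. For $m=1,\dots,\lfloor u_j(T)\rfloor$, give the slice $(m-1,m]$ to the $m$-th retired agent of class $i$. That agent was retired just after the first item $t$ with $u_j(t)\ge m$. It therefore likes every item that meets its slice. This matches $\lfloor u_j(T)\rfloor$ units.

The reserve agents of class $j$ start the second phase with total capacity $n\ge r$. By non-wastefulness, all $r$ items of that phase are fully assigned. Class $i$ takes at most one unit of them in expectation, so class $j$ takes between $r-1$ and $r$ units. Each of the $r$ active agents of class $i$ likes each of these items, so this entire amount can be matched to them. In total,
$$V_i^*(\mathbb E[Y_j])\ge\lfloor u_j(T)\rfloor+r-1=n-1 . \qquad ∎$$

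*Proof of Theorem 3.1.* Proposition 3.2 gives the algorithm. By Theorem 3.3, a deterministic non-wasteful $\alpha$-CEF algorithm for two classes satisfies
$$\alpha\le\frac{(1-1/e)(n+2)+1}{n-1}\le1-\frac1e+\frac3{n-1}$$
for every $n\ge2$. For $k>2$, add classes whose agents like no item. ∎

## 4 Randomized Online Class Matching

Theorem 3.3 shows that randomization cannot beat $1-1/e$ on expected bundles. However, $\mathbb E[V_i^*(Y_j)]$ can be smaller than $V_i^*(\mathbb E[Y_j])$. In the instance above, each retired agent can use exactly one unit of the other class's bundle. If that unit is randomly enlarged or reduced, the agent cannot use the surplus but does lose from the shortfall. In this section we turn this effect into a guarantee on every instance with two classes.

The algorithm, *Tilted-Filling*, tosses one fair coin at the start. The coin assigns the share $\theta_i=6/11$ to one class and the share $5/11$ to the other.

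Each class also runs a *virtual* copy of water-filling, without caps, in which $q_o=1$ for every item that some agent of the class likes. The virtual amounts $x_{o,a}$ do not depend on the coin. An arriving item $o$ is allocated in two steps.

1. Each agent $a\in N_i$ receives $\theta_ix_{o,a}$ or its remaining capacity, whichever is smaller.
2. The rest of the item is offered to the agents who like it in a fixed order, and each takes as much as it can.

The first step uses at most $\theta_1+\theta_2=1$ of the item. The second step makes the algorithm non-wasteful.

Fix a class $i$, let $j$ be the other class, and let $M$, $A$ and $S$ refer to the virtual run of class $i$. The next lemma bounds both sides of the envy inequality in terms of this run.

**Lemma 4.1.** *Suppose that class $i$ has share $\theta$. Then $V_i\ge\theta S(1/\theta)$, and*
$$V_i^*(Y_j)\le A(z)+(1-\theta)S(z)\qquad\text{for all }0\le z\le1/\theta .$$

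*Proof.* We first claim that, after every item, an agent of class $i$ with virtual load $v$ has real load at least $\min(1,\theta v)$. This follows by induction. The first step changes a real load $w$ to $\min(1,w+\theta x_{o,a})$, and the second step can only increase it. In particular,
$$V_i\ge\sum_{a\in N_i}\min(1,\theta\lambda_a)=\theta S(1/\theta).$$

Now fix $z\le1/\theta$, and put $\mu_a=\sum_{o\in M(z)}x_{o,a}$ for $a\in N_i$. By Lemma 2.2(1), we have $\theta\mu_a\le1$.

If $\mu_a>0$, let $o$ be the last item of $M(z)$ with $x_{o,a}>0$. By Lemma 2.2(2), every item up to $o$ that $a$ likes belongs to $M(z)$. Just after $o$, the virtual load of $a$ is therefore $\mu_a$. Its real load is at least $\theta\mu_a$, and this load comes entirely from items of $M(z)$.

Every item of $M(z)$ has a finite level and hence $q_o=1$. Thus $\sum_a\mu_a=|M(z)|$, and class $i$ receives at least $\theta|M(z)|$ from these items. Consequently,
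$$\sum_{o\in M(z)}Y_j(o)\le(1-\theta)|M(z)|\le(1-\theta)S(z).$$
Lemma 2.2(3) completes the proof. ∎

Let $c_L$ be the value of $V_i^*(Y_j)$ when class $i$ has the low share $5/11$, and let $c_H$ be its value when class $i$ has the high share $6/11$. The functions $A$ and $S$ are the same in both outcomes, so Lemma 4.1 gives two constraints on one function:
$$A(z)+\tfrac6{11}S(z)\ge c_L\qquad\text{for }0\le z\le\tfrac{11}5, \tag{4}$$
$$A(z)+\tfrac5{11}S(z)\ge c_H\qquad\text{for }0\le z\le\tfrac{11}6. \tag{5}$$
The gain over $1-1/e$ comes from using them on different ranges of $z$.

**Lemma 4.2.** *We have*
$$\tfrac5{11}S\!\left(\tfrac{11}5\right)+\tfrac6{11}S\!\left(\tfrac{11}6\right)\ge0.635\,(c_L+c_H).$$

*Proof.* Put $\tau=e^{-6/11}$, $\sigma=e^{-25/66}$ and $\rho=e^{-1/5}$. Apply Lemma 2.3 with (4) on $[0,1)$, with (5) on $[1,\frac{11}6)$, and with (4) on $[\frac{11}6,\frac{11}5)$. This gives
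$$
\begin{aligned}
S(1)&\ge\tfrac{11}6(1-\tau)\,c_L,\\
S\!\left(\tfrac{11}6\right)&\ge\sigma\,S(1)+\tfrac{11}5(1-\sigma)\,c_H,\\
S\!\left(\tfrac{11}5\right)&\ge\rho\,S\!\left(\tfrac{11}6\right)+\tfrac{11}6(1-\rho)\,c_L .
\end{aligned}
$$
After substitution, the left side of the lemma is at least
$$\left[\frac{6+5\rho}6\,\sigma(1-\tau)+\frac56(1-\rho)\right]c_L+\left[\frac{6+5\rho}5\,(1-\sigma)\right]c_H .$$

We have $\tau<0.5796$, $\ 0.6846<\sigma<0.6848$, and $0.8187<\rho<0.8188$. The coefficient of $c_L$ is therefore at least
$$1.68225\cdot0.6846\cdot0.4204+0.151>0.6351,$$
and the coefficient of $c_H$ is at least $2.0187\cdot0.3152>0.6362$. ∎

By Lemma 4.1, $\mathbb E[V_i]$ is at least half of the left side of Lemma 4.2. Also, $\mathbb E[V_i^*(Y_j)]=(c_L+c_H)/2$. Since $1-1/e<0.6322$, combining these facts with Theorem 3.1 gives the following separation.

**Theorem 4.3.** *For two classes and divisible items, Tilted-Filling is non-wasteful and $0.635$-CEF. No deterministic non-wasteful algorithm has this guarantee.*
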